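\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\ZZ{\mathbf{Z}}
\def\Rb{\mathbf{R}}
\def\UU{\boldsymbol{\mathcal{E}}}
\def\U{\mathbf{U}}
\def\QQ{\underline{Coh}}
\def\Fl{\underline{Fl}}
\def\qlb{\overline{\mathbb{Q}}_\ell}
\def\fq{\mathbb{F}_q}
\def\fqb{\overline{\mathbb{F}}_q}
\def\a{\alpha}
\def\ua{\underline{\alpha}}
\def\s{\sigma}
\def\bs{\bar{\sigma}}
\def\p{\mathbf{p}}
\def\q{\mathbf{q}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\bb{\mathbf{b}}
\def\one{\mathbf{1}}
\def\oss{\mathbf{1}^{\mathrm{ss}}}
\def\IC{\mathbf{IC}}
\def\Conv{\mathbf{Conv}^+}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\PP{\mathbb{P}}
\def\bA{\mathbb{A}}
\def\bE{\mathbb{E}}
\def\bM{\mathbb{M}}
\def\bS{\mathbb{S}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
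\def\Ind{\mathrm{Ind}}
\def\Res{\mathrm{Res}}
\def\spe{\mathrm{sp}_e}
\def\pH{{}^p\!H}

\newtheorem{theo}{\bf{Theorem}}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title{The canonical basis of the elliptic Hall algebra by way of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{flushright}
\textit{Thou hast ordered all things\\ in measure and number and weight.}\\
Wisdom 11:20
\end{flushright}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be an elliptic curve over $\fq$. By the work of Burban and Schiffmann \cite{BS}, its spherical Hall algebra $\U^+_X$ is a specialization of an algebra $\UU^+_\Rb$ over $\Rb=\C[\s^{\pm1/2},\bs^{\pm1/2}]$, which has a PBW basis $\{\beta_\p\}$ indexed by convex paths. In \cite{S2}, Schiffmann constructed two further bases of the completed algebra and proved that they agree. The first one, $\{\bb_\p\}$, is obtained from $\{\beta_\p\}$ by the procedure of Kazhdan and Lusztig. The second one consists of the Frobenius traces of the simple summands of Laumon's Eisenstein sheaves \cite{La3} on the stacks of coherent sheaves on $X$. The set of these summands is denoted $\mathcal{P}$.

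This note gives a short proof of that result, together with the classification, purity and positivity statements which accompany it. To each convex path $\p$ we attach an explicit intersection cohomology complex $\IC_\p$, extended from a Harder-Narasimhan stratum. Put $\nu=-(\s\bs)^{-1/2}$ and $t=(\s/\bs)^{1/2}$, and write the Frobenius eigenvalues of $X$ as $q^{1/2}\tau^{\pm1}$. Let $Tr_e$ and $\spe$ be the trace map and the specialization map for the curve $X_e=X\otimes\mathbb{F}_{q^e}$.

\begin{theo}[Schiffmann {\cite[\S\S3.5, 4.1, 5.1, 6.1--6.3]{S2}}]\label{T:main}
For any $X$ and any $e\geq1$ the following hold.
\begin{enumerate}
\item[i)] The set $\mathcal{P}$ consists of the perverse sheaves $\IC_\p$. These are self-dual and pairwise nonisomorphic.
\item[ii)] $Tr_e(\IC_\p)=\spe(\bb_\p)$.
\item[iii)] $\bb_\p\in\beta_\p+\prod_{\q\prec\p}\nu\N[\nu,t^{\pm1}]\beta_\q$ and $\bb_\p\bb_{\p'}\in\prod_\q\N[\nu^{\pm1},t^{\pm1}]\bb_\q$.
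\item[iv)] Each $\IC_\p$ is pointwise pure of weight zero. At a split coherent sheaf $\F$ on $X_e$, the Frobenius eigenvalues on $H^i(\IC_\p)_\F$ lie in $q^{ei/2}\tau^{e\Z}$.
\item[v)] Over $\fqb$, the complexes $\Ind(\IC_\p\boxtimes\IC_{\p'})$ and $\Res(\IC_\p)$ are locally finite sums of complexes $V\otimes\IC_\q$, resp. $V\otimes(\IC_\q\boxtimes\IC_{\q'})$. The Frobenius eigenvalues on the multiplicity spaces $V^i$ lie in $q^{i/2}\tau^\Z$.
\item[vi)] The map $Tr_e$ is an isomorphism of topological bialgebras from the completed Grothendieck group $\widehat{\mathfrak{U}}^+_{X,e}$ spanned by $\mathcal{P}$ onto $\widehat{\U}^+_{X_e}$. The constant sheaves generate a dense subalgebra.
\end{enumerate}
\end{theo}

Here $\F$ is \textit{split} if its stable factors remain stable over $\fqb$, which can always be achieved by enlarging $e$. This condition is not written in \cite[\S6.1]{S2}, but it cannot be dropped (see \S6.3). The assumption $\tau\neq1$ made there is not needed.

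\vspace{.1in}

In \cite{S2}, statement ii) comes last. The set $\mathcal{P}$ is first determined by the method of \cite{S1}. Pointwise purity is then proved through a three-step study of hyperquot schemes, density through an induction on rank, degree and Harder-Narasimhan type, and the eigenvalues are found by averaging power sums. Recently Yuan \cite{Y} has obtained the algebra isomorphism in vi) for curves of any genus, using advances in the geometric Langlands program. Our argument is confined to genus one.

We prove ii) first, before anything is known about $\mathcal{P}$. For this we work in the Grothendieck group of \textit{all} mixed complexes. There, $\bb_\p$ and $\IC_\p$ define two self-dual classes, both congruent to the class of $\beta_\p$ modulo negative weights. Duality changes the sign of the weights, so the two classes are equal. The other statements are then read off from identities between classes, because no cancellation can occur in the class of a pure complex. None of the four arguments of \cite{S2} listed above is required.

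The ingredients are classical, and our contribution lies in the way they are combined. The characterization of intersection cohomology by self-duality and a bound is due to Kazhdan and Lusztig \cite{KL1,KL2}, and was brought to Hall algebras by Lusztig \cite{Lu} (see \cite{XXZ} for tame quivers). Grothendieck groups which record Frobenius eigenvalues are used for a similar purpose in \cite{LV}. Viewing the constant term as a hyperbolic localization in the sense of Braden \cite{Br} is an idea found in \cite{DG}, and in \cite{Y} for coherent sheaves. From \cite{S2} we take the definitions and the idea of using all the fields $\mathbb{F}_{q^e}$ at once, but no result of \cite{S1} or \cite{S2} is invoked. Like \cite{S2}, we start from the existence of $\UU^+_\Rb$, a result about functions which is needed to state the theorem.

\vspace{.1in}

\paragraph{\textbf{Plan of the paper.}} Sections~1 and~2 recall the Hall algebra and define $\bb_\p$. Section~3 introduces the complexes $\IC_\p$, and Section~4 shows that their restrictions are pure. The comparison of classes is made in Section~5, and the rest of Theorem~\ref{T:main} is deduced in Section~6.

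\vspace{.1in}

\paragraph{\textbf{Notations.}} We fix a prime $\ell\nmid q$ and identify $\qlb$ with $\C$. We choose $a\in\C$ such that $a^2,\bar a^2$ are the eigenvalues of the geometric Frobenius on $H^1(X\otimes\fqb,\qlb)$. Thus $a\bar a=q^{1/2}$ and $\tau=a/\bar a$. We put $v=-q^{-1/2}$, $v_e=-q^{-e/2}$ and $\PP\{n\}=\PP[n](n/2)$. Verdier duality is denoted $D$, and $\Ext$ means $\Ext^1$.

\section{Reminder on the elliptic Hall algebra}

\paragraph{\textbf{1.1.}} The class of a nonzero coherent sheaf is the pair (rank, degree). It lies in $\ZZ^+=\{(r,d)\;|\;r>0,\text{ or }r=0<d\}$ and has slope $\mu=d/r$. The Euler form is $\langle(r,d),(r',d')\rangle=rd'-r'd$. A \textit{path} of weight $\a$ is a sequence $\x=(x_1,\ldots,x_r)$ in $\ZZ^+$ with sum $\a$, and we set $c(\x)=\sum_{i<j}\langle x_i,x_j\rangle$. A \textit{flag of type} $\x$ is a filtration $\F=\F_0\supset\cdots\supset\F_r=0$ with $\F_{i-1}/\F_i$ of class $x_i$. Every sheaf has a unique flag whose factors are semistable of strictly increasing slopes, the Harder-Narasimhan (HN) flag. It splits, since $\Ext(\cH,\G)=0$ for semistable sheaves with $\mu(\cH)<\mu(\G)$.

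A path is \textit{convex} if its slopes weakly increase, entries of equal slope being listed by decreasing length. Let $\Conv$ be the set of convex paths. A convex path $\p$ amounts to an HN type $HN(\p)=(l_1\delta_1,\ldots,l_s\delta_s)$, with $\delta_i$ primitive, together with a partition $\lambda^i$ of each $l_i$. We draw paths as polygonal lines starting at the origin. For convex paths of the same weight, we write $\q\prec\p$ if $\q$ lies weakly below $\p$ and $HN(\q)\neq HN(\p)$.

Call a convex path, or a sheaf, \textit{$n$-bounded} if all the slopes of its HN type exceed the integer $n$. There are finitely many $n$-bounded paths of a given weight. If $\q$ is $n$-bounded and $\q\prec\p$, then so is $\p$. Quotients and extensions of $n$-bounded sheaves are $n$-bounded. In particular, if $\F$ is $n$-bounded of class $(r,d)$ then
\begin{equation}\label{E:bound}
\deg\G\leq d+|n|r\qquad\text{for all }\G\subset\F.
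\end{equation}

\vspace{.1in}

\paragraph{\textbf{1.2.}} The component of class $\a$ of the completed Hall algebra of $X$ is the space of all functions on isomorphism classes of sheaves of class $\a$. The product and the coproduct are
\begin{align*}
(fg)(\F)&=\sum_{\G\subset\F}v^{-\langle\F/\G,\G\rangle}f(\F/\G)g(\G),\\
\Delta(f)(\cH,\G)&=\frac{v^{\langle\cH,\G\rangle}}{|\Ext(\cH,\G)|}\sum_{\xi\in\Ext(\cH,\G)}f(\F_\xi),
\end{align*}
where $\F_\xi$ is the middle term of $\xi$. By Green's theorem, $\Delta$ is an algebra homomorphism (\cite{Gr}, \cite[\S2.2]{BS}). The algebra $\U^+_X$ is generated by the characteristic functions $\oss_\a$ of the sets of semistable sheaves of class $\a$.

\begin{theo}[{\cite[Sections 5 and 6]{BS}}]\label{T:BS}
There is a graded $\Rb$-algebra $\UU^+_\Rb$ with elements $\oss_\a$, $\a\in\ZZ^+$, those of equal slope commuting, such that the products $\oss_\p=\oss_{x_1}\cdots\oss_{x_r}$ for $\p=(x_1,\ldots,x_r)\in\Conv$ form an $\Rb$-basis. For any $X$ and any choice of $a$, its specialization at $\s^{1/2}=a$, $\bs^{1/2}=\bar a$ is isomorphic to $\U^+_X$ by $\oss_\a\mapsto\oss_\a$.
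\end{theo}

Our sign convention is that of \cite{S2}, in which $\nu$ specializes to $v$. It differs from that of \cite{BS} by $\s^{1/2}\mapsto-\s^{1/2}$. We let $\spe$ be the specialization attached to $(X_e,a^e)$.

\begin{lem}\label{L:ord}
If $X$ is ordinary, then distinct monomials of $\Rb$ take distinct values at $(a,\bar a)$. Hence an element of $\Rb$ vanishing at $(a^e,\bar a^e)$ for all $e\geq1$ is zero.
\end{lem}

\begin{proof}
Suppose that $a^m\bar a^n=1$. At a place above the characteristic, exactly one of $a,\bar a$ is a unit, so one exponent is zero. So is the other, since $|a|>1$. The second claim follows by Vandermonde's determinant.
\end{proof}

\section{The algebraic basis}

\paragraph{\textbf{2.1.}} For $\delta$ primitive, let $\beta_{\lambda\delta}$ be the image of the Schur function $s_\lambda$ under the homomorphism $h_l\mapsto\oss_{l\delta}$. For $\p$ as in \S1.1, put $\beta_\p=\beta_{\lambda^1\delta_1}\cdots\beta_{\lambda^s\delta_s}$. Recall that $h_\rho=\sum_\lambda K_{\lambda\rho}s_\lambda$, where the Kostka matrix $(K_{\lambda\rho})$ is integral and unitriangular. So the $\beta_\p$ and the $\oss_\p$ of a given HN type have the same $\Z$-span, and $\{\beta_\p\}$ is a basis of $\UU^+_\Rb$. By uniqueness of the HN flag, $\spe(\beta_\p)$ is supported on the sheaves $\F$ of type $HN(\p)$. If $\cH_1,\ldots,\cH_s$ are the HN factors of such a sheaf, then
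\begin{equation}\label{E:beta}
\spe(\beta_\p)(\F)=v_e^{-c(\p)}\prod_i\spe(\beta_{\lambda^i\delta_i})(\cH_i).
\end{equation}
The functions $\spe(\beta_\p)$ are linearly independent, so Lemma~\ref{L:ord} yields the following principle.

\vspace{.05in}

\noindent
$(*)$ \textit{If all specializations of $u$ vanish on the sheaves of HN type $\ua$, then $u$ involves no $\beta_\q$ with $HN(\q)=\ua$.}

\vspace{.05in}

Let $\widehat{\UU}^+_\Rb$ be the direct sum over $\a$ of the products $\prod\Rb\beta_\p$, taken over the paths of weight $\a$. The topology is given by the projections to the $n$-bounded paths. Define $\widehat{\U}^+_X$ likewise. The maps $\spe$ and the principle $(*)$ extend to the completions, and so does the product. Indeed, by (\ref{E:bound}), if $\F$ is $n$-bounded then $\G\subset\F$ and $\F/\G$ are $m$-bounded, with $m$ depending only on $n$ and on the classes of $\F,\G$. By $(*)$, the product $\beta_\p\beta_{\p'}$ then has no $n$-bounded term unless $\p$ and $\p'$ are $m$-bounded.

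Put $\one_\a=\sum_{\ua}\nu^{c(\ua)}\oss_{\ua}$, the sum being over the HN types of weight $\a$. This element specializes to the constant function $1$ on the sheaves of class $\a$. For any path $\x$ put $\one_\x=\one_{x_1}\cdots\one_{x_r}$. Let $\Rb^{sym}\subset\Rb$ be the subring fixed by $\s^{1/2}\leftrightarrow\bs^{1/2}$.

\begin{lem}\label{L:tri}
For $\p\in\Conv$ we have $\one_\p\in\oss_\p+\prod_{\q\prec\p}\Rb^{sym}\beta_\q$. In particular, $\{\one_\p\}$ is a topological basis of $\widehat{\UU}^+_\Rb$.
\end{lem}

\begin{proof}
Up to the factor $v_e^{-c(\p)}$, the function $\spe(\one_\p)$ counts the flags of type $\p$ in a sheaf $\F$, and $\spe(\oss_\p)$ counts those with semistable factors. The class of a quotient of $\F$ lies on or above the HN polygon of $\F$, and it is a vertex only for the corresponding HN quotient \cite{Sh}. So if $\F$ has a flag of type $\p$, its HN polygon lies weakly below $\p$. If the two polygons coincide, the flag refines the HN flag and its factors are semistable. By $(*)$, the difference $\one_\p-\oss_\p$ only involves paths $\q\prec\p$.

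The functions $\spe(\one_\p)$ and $\spe(\beta_\q)$ do not change when $a$ is replaced by $\bar a$. By Lemma~\ref{L:ord}, the coefficients are therefore symmetric.
\end{proof}

\paragraph{\textbf{2.2.}} Grade $\Rb$ by $\deg(\s^m\bs^n)=m+n$, and let $\Rb^>$ be the span of the monomials of \textit{negative} degree, so that $\nu\in\Rb^>$. Let $f\mapsto f^\vee$ be the $\C$-algebra involution of $\Rb$ inverting $\s^{1/2}$ and $\bs^{1/2}$. We extend it to the continuous semilinear involution of $\widehat{\UU}^+_\Rb$ which fixes $\one_\p$ for all $\p\in\Conv$.

\begin{prop}\label{P:KL}
For $\p\in\Conv$ there is a unique $\bb_\p\in\beta_\p+\prod_\q\Rb^>\beta_\q$ such that $\bb_\p^\vee=\bb_\p$. Only paths $\q\prec\p$ occur in $\bb_\p-\beta_\p$, so that $\mathbf{B}=\{\bb_\p\}$ is a topological basis.
\end{prop}

\begin{proof}
This is the argument of \cite{KL1}. Write $\beta_\p$ as an integral combination of the $\oss_\q$, and let $u_\p$ be the same combination of the $\one_\q$. Then $u_\p^\vee=u_\p$ and $u_\p\in\beta_\p+\prod_{\q\prec\p}\Rb^{sym}\beta_\q$.

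Split $f\in\Rb^{sym}$ as $f_-+f_0+f_+$ according to the sign of the degree. In degree zero, $\vee$ is the exchange of $\s^{1/2}$ and $\bs^{1/2}$. So $f$ is congruent modulo $\Rb^>$ to the symmetric and $\vee$-invariant element $f'=f_0+f_++f_+^\vee$. Now start from $u_\p$ and run through the paths $\q\prec\p$ in a decreasing order. At each step subtract $f'u_\q$, where $f$ is the current coefficient of $\beta_\q$. The limit is the required $\bb_\p$.

For uniqueness, note that $\beta_\q^\vee-\beta_\q$ only involves paths $\prec\q$. Hence, in a nonzero $\vee$-invariant element, the coefficient of a maximal path of the support is $\vee$-invariant. It cannot lie in $\Rb^>$.
\end{proof}

The order used in \cite{S2} is a lexicographic refinement of ours. Our uniqueness statement involves no order, so $\mathbf{B}$ is the basis defined in \cite[\S2.3]{S2}.

\section{Sheaves on the stacks $\QQ^\a$}

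\paragraph{\textbf{3.1.}} The stack $\QQ^\a$ of coherent sheaves of class $\a$ on $X$ is smooth of dimension zero over $\fq$. It is the union of the open substacks $\QQ^\a_n$ of $n$-bounded sheaves. Fix a line bundle $\cL$ of degree $n-1$. An $n$-bounded sheaf $\F$ is generated by $\cL$ and satisfies $\Ext(\cL,\F)=0$. Hence $\QQ^\a_n=Q^\a_n/GL(V)$, where $\dim V=\langle\cL,\a\rangle$ and $Q^\a_n$ classifies the $\F$ together with an isomorphism $V\simeq\Hom(\cL,\F)$. This is a smooth open subscheme of the Quot scheme of $V\otimes\cL$.

Statements about complexes on $\QQ^\a$ are to be read on each $\QQ^\a_n$. Unless otherwise specified, complexes are defined over $\fq$ and are mixed, with real weights, for our identification $\qlb\simeq\C$. We use the following facts (\cite[\S5]{BBD}, and \cite{Su} for stacks with affine stabilizers).
\begin{enumerate}
\item[(W1)] Pullback preserves the property of having weights $\leq w$. Smooth pullback, proper pushforward, $\boxtimes$ and intermediate extension preserve purity. Duality changes the sign of the weight of a pure complex.
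\item[(W2)] Simple perverse sheaves are pure. If $\PP$ has weights $\leq0$ (resp. is pure of weight $0$), then the composition factors of $\pH^i(\PP)$ have weight $\leq i$ (resp. $i$).
\item[(W3)] Over $\fqb$, a pure complex is a direct sum of shifted simple perverse sheaves.
\end{enumerate}

\vspace{.1in}

\paragraph{\textbf{3.2.}} Let $\Fl_\x$ be the stack of flags of type $\x$, with its two projections
$$\QQ^{x_1}\times\cdots\times\QQ^{x_r}\stackrel{p_1}{\longleftarrow}\Fl_\x\stackrel{p_2}{\longrightarrow}\QQ^\a.$$
The map $p_1$ is smooth of relative dimension $-c(\x)$, and $p_2$ is representable and proper \cite{La3}. Put
$$\Ind^\x=p_{2!}p_1^*\{-c(\x)\},\qquad\Res^\x=p_{1!}p_2^*\{-c(\x)\},\qquad\bE_\x=\Ind^\x(\qlb).$$
Induction is associative, commutes with $D$ and preserves purity. So the \textit{Eisenstein sheaf} $\bE_\x$ is self-dual and pure of weight zero. By definition, $\mathcal{P}$ is the set of simple perverse sheaves over $\fqb$ which occur, up to shift, in some $\bE_\x$ with all $x_i$ of rank at most one.

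The function $Tr_e(\PP)$ sends a sheaf $\F$ on $X_e$ to the alternating trace of the Frobenius of $\mathbb{F}_{q^e}$ on the stalk $\PP_\F$. By the trace formula, $Tr_e$ turns $\Ind$ and $\Res$ into the product and the coproduct of \S1.2. In particular $Tr_e(\bE_\x)=\spe(\one_\x)$.

\vspace{.1in}

\paragraph{\textbf{3.3.}} We recall Springer theory for torsion sheaves (\cite[\S3]{La1}, \cite{BM}). The map from the stack of complete flags to the irreducible stack $\QQ^{(0,l)}$ is small. Over the sheaves supported at $l$ distinct points, it is a Galois cover with group $\mathfrak{S}_l$. Let $\bS_\lambda$ be the intermediate extension of the local system attached to the irreducible representation $\lambda$ of $\mathfrak{S}_l$. For a partition $\rho$ of $l$, the map from the stack of flags with factors of lengths $\rho_i$ is also small, and Young's rule gives
\begin{equation}\label{E:young}
\bE_{((0,\rho_1),(0,\rho_2),\ldots)}\simeq\bigoplus_\lambda\bS_\lambda^{\oplus K_{\lambda\rho}}.
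\end{equation}
Let $\mathcal{T}$ be a torsion sheaf on $X_e$ supported at rational points. Its variety of complete flags is a disjoint union of products of Springer fibers, so it is paved by affine spaces \cite{Sp}. By (\ref{E:young}) for $\rho=(1^l)$, every Frobenius eigenvalue on $H^i(\bS_\lambda)_{\mathcal{T}}$ equals $q^{ei/2}$.

Let $\QQ^{(\a)}\subset\QQ^\a$ be the semistable locus. For $\delta$ primitive, Atiyah's equivalence between torsion sheaves and semistable sheaves of slope $\mu(\delta)$ is given by a Fourier-Mukai functor defined over $\fq$ (\cite{A}, \cite[\S1.2]{BS}). It therefore yields isomorphisms $\QQ^{(0,l)}\simeq\QQ^{(l\delta)}$ compatible with exact sequences (see also \cite[\S2.3]{H}). Let $\bS_{\lambda\delta}$ be the image of $\bS_\lambda$. Taking traces in (\ref{E:young}) and inverting the Kostka matrix, we get
\begin{equation}\label{E:schur}
Tr_e(\bS_{\lambda\delta})=\spe(\beta_{\lambda\delta}).
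\end{equation}

\vspace{.1in}

\paragraph{\textbf{3.4.}} For an HN type $\ua$, the map $p_2$ identifies $Y_{\ua}=p_1^{-1}(\prod_i\QQ^{(\a_i)})$ with the HN stratum of type $\ua$. We write $j:Y_{\ua}\to\QQ^\a$ for this locally closed immersion, and $\pi:Y_{\ua}\to\prod_i\QQ^{(\a_i)}$ for the restriction of $p_1$. The direct sum is a section of $\pi$. Since HN flags split, the fibers of $\pi$ are classifying stacks of connected unipotent groups. The stratum has dimension $-c(\ua)$, so $\QQ^{(\a)}$ is dense and $\QQ^\a$ is irreducible.

For $\p\in\Conv$ with $HN(\p)=\ua$ we define
$$\bS_\p=\pi^*(\bS_{\lambda^1\delta_1}\boxtimes\cdots\boxtimes\bS_{\lambda^s\delta_s})\{-c(\ua)\},\qquad\bM_\p=j_!\bS_\p,\qquad\IC_\p=j_{!*}\bS_\p.$$
As $\pi$ is smooth, $\bS_\p$ is the intermediate extension of a local system. As $\pi$ has a section, these local systems are irreducible and distinct over $\fqb$. Representations of symmetric groups are self-dual. Thus the $\bS_\p$, and hence the $\IC_\p$, are self-dual perverse sheaves, pure of weight zero, which are simple and pairwise nonisomorphic over $\fqb$. By Schur's lemma, their Frobenius structure is unique up to a scalar. Note that $\IC_{(\a)}=\qlb$, and that $\bM_\p$ and $\IC_\p$ vanish on $\QQ^\a_n$ unless $\p$ is $n$-bounded. From (\ref{E:beta}) and (\ref{E:schur}) we obtain
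\begin{equation}\label{E:std}
Tr_e(\bM_\p)=\spe(\beta_\p).
\end{equation}

\section{Purity of restrictions}

\paragraph{\textbf{4.1.}} We use Braden's theorem \cite[Theorem 8 and formula (1)]{Br} in the following form. Let $\mathbb{G}_m$ act on a normal variety $Q$, and let $Q^0$ be a component of the fixed locus. Let $\iota:Z\to Q$ be the inclusion of its attracting set and $\kappa:Z\to Q^0$ the limit map. If $\PP$ is equivariant and pure of weight zero, then so is $\kappa_!\iota^*\PP$.

\begin{prop}\label{P:pure}
The complexes $\Res^\x(\IC_\p)$, and the restrictions of $\IC_\p$ to the HN strata, are pure of weight zero.
\end{prop}

\begin{proof}
We work over $\prod_i\QQ^{x_i}_n$, assumed nonempty, with the notation of \S3.1. Write $V=V_1\oplus\cdots\oplus V_r$ with $\dim V_i=\langle\cL,x_i\rangle$. For a quotient $V\otimes\cL\to\F$, let $\F_i$ be the image of $V_{>i}\otimes\cL$. Let $\mathbb{G}_m$ act on the $V_i$ by strictly monotone characters, so that the limit of this quotient in the Quot scheme is $\bigoplus_i(V_i\otimes\cL\to\F_{i-1}/\F_i)$ \cite[Lemma 4.4.3]{HL}.

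The fixed points in $Q^\a_n$ are the graded quotients. Those whose summands have classes $x_1,\ldots,x_r$ form the component $Q^0=\prod_iQ^{x_i}_n$. A point is attracted to $Q^0$ if and only if $\F_\bullet$ has type $\x$ and $n$-bounded factors. Indeed, in that case $\Hom(\cL,-)$ is exact on the flag, and the inclusions $V_{>i}\subset\Hom(\cL,\F_i)$ are equalities for reasons of dimension.

The attracting set $Z$ thus classifies such flags together with a filtered isomorphism $V\simeq\Hom(\cL,\F)$. It is a torsor over $Q^0\times_{\prod\QQ^{x_i}}\Fl_\x$ under the unipotent radical $N$ of the stabilizer of the filtration of $V$. By base change, the pullback of $p_{1!}p_2^*\IC_\p\{-2\dim N\}$ to $Q^0$ is $\kappa_!\iota^*(\IC_\p|_{Q^\a_n})$. The first claim now follows from Braden's theorem.

Next take an HN type $\ua$. The fibers of $\pi$ are classifying stacks of connected unipotent groups, so the adjunction map $\mathrm{Id}\to\pi^!\pi_!$ is an isomorphism, as one checks on each fiber. Since $\pi^!=\pi^*\{-2c(\ua)\}$, we get $j^*\IC_\p\simeq\pi^*\Res^{\ua}(\IC_\p)\{-c(\ua)\}$. This is pure of weight zero because $\pi$ is smooth.
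\end{proof}

\section{Traces and weights}

\paragraph{\textbf{5.1.}} Let $Y$ be the quotient of a variety by a connected linear group. We denote by $K(Y)$ the complexified Grothendieck group of mixed complexes on $Y$. The simple perverse sheaves over $\fq$ form a basis, so $K(Y)$ is graded by the weight, and $D$ changes the sign of this grading. Let $K_{<0}$ be the part of negative weight. Then
\begin{equation}\label{E:key}
u\in K_{<0}\ \text{ and }\ Du=u\quad\Longrightarrow\quad u=0.
\end{equation}

A class is determined by its traces $Tr_e$, $e\geq1$ (cf. \cite[Th\'eor\`eme 1.1.2]{La2}). Indeed, pullback to the variety is injective on $K$ since the group is connected. After stratifying, we are reduced to a linear combination of irreducible local systems on a smooth connected variety. Their characters are linearly independent, and Frobenius elements are dense by Chebotarev's theorem.

For an $\ell$-adic unit $z$, let $\PP^{(z)}$ be the twist of $\PP$ in which Frobenius is multiplied by $z$. We make $K(Y)$ an $\Rb$-module by letting $\s^{1/2}$ and $\bs^{1/2}$ act as the twists by $a$ and $\bar a$. Then $\nu$ acts as $\{1\}$, a monomial of degree $d$ raises weights by $d$, and
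$$D(fu)=f^\vee Du,\qquad Tr_e(fu)=f(a^e,\bar a^e)\,Tr_e(u)\qquad(f\in\Rb).$$
All of this passes to $K(\QQ^\a)=\varprojlim_nK(\QQ^\a_n)$.

\vspace{.1in}

\paragraph{\textbf{5.2.}} Define a continuous $\Rb$-linear map
$$\Phi:\widehat{\UU}^+_\Rb\to\bigoplus_\a K(\QQ^\a),\qquad\beta_\p\mapsto[\bM_\p].$$
By (\ref{E:std}) we have $Tr_e\circ\Phi=\spe$. The next statement therefore implies Theorem~\ref{T:main} ii).

\begin{theo}\label{T:comp}
For any path $\x$ we have $\Phi(\one_\x)=[\bE_\x]$, and for any convex path $\p$ we have $\Phi(\bb_\p)=[\IC_\p]$.
\end{theo}

\begin{proof}
The classes $\Phi(\one_\x)$ and $[\bE_\x]$ have the same traces, so they are equal. The $\bE_\x$ are self-dual, so Lemma~\ref{L:tri} gives $D\Phi(u)=\Phi(u^\vee)$ for all $u$. In particular $\Phi(\bb_\p)$ is self-dual.

The cone of $\bM_\q\to\IC_\q$ is the restriction of $\IC_\q$ to the boundary of its stratum, extended by zero. It has weights $\leq0$ by (W1), and it lies in perverse degrees $\leq-1$ by the definition of $j_{!*}$. By (W2), its class lies in $K_{<0}$. Thus
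$$[\bM_\q]\equiv[\IC_\q]\pmod{K_{<0}}$$
for every $\q$. It follows that $\Rb^>[\bM_\q]\subset K_{<0}$, whence
$$\Phi(\bb_\p)\equiv[\bM_\p]\equiv[\IC_\p]\pmod{K_{<0}}.$$
We conclude by applying (\ref{E:key}) to $\Phi(\bb_\p)-[\IC_\p]$.
\end{proof}

\noindent
\textbf{Remark.} If $X$ is ordinary then $\Phi$ is injective, by Lemma~\ref{L:ord}. So $\vee$ fixes $\one_\x$ for \textit{every} path $\x$. Hence $\vee$ is a ring homomorphism, and does not depend on how entries of equal slope are ordered in a convex path.

\section{Geometric properties of $\mathbf{B}$}

\paragraph{\textbf{6.1.}} The following lemma recovers a pure complex from its class. We will apply it four times.

\begin{lem}\label{L:read}
Fix finitely many elements $f_k\in\Rb$. Suppose that for every elliptic curve $X$ over a finite field we are given a stack as in \S5.1 and an identity
$$[\PP]=\sum_kf_k[\bA_k]$$
on it. Suppose that $\PP$ is pure of weight zero, and that the $\bA_k$ are perverse sheaves, pure of weight zero, which are simple and pairwise nonisomorphic over $\fqb$. Then
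$$f_k=\sum_{i,m\in\Z}n_{kim}\,\nu^{-i}t^m\qquad\text{with }n_{kim}\in\N.$$
For every $X$, the composition factors of $\pH^i(\PP)$ are the twists of the $\bA_k$ by $q^{i/2}\tau^m$, each counted $n_{kim}$ times. In particular $\PP\simeq\bigoplus_kV_k\otimes\bA_k$ over $\fqb$, and the Frobenius eigenvalues on $V_k^i=\Hom_{\fqb}(\bA_k,\pH^i(\PP))$ lie in $q^{i/2}\tau^\Z$.
\end{lem}

\begin{proof}
By (W2), the component of weight $i$ of $[\PP]$ is $(-1)^i[\pH^i(\PP)]$ if $i\in\Z$, and is zero otherwise. The monomials of $\Rb$ of degree $i\in\Z$ are the $(-\nu)^{-i}t^m$ with $m\in\Z$, and they act as the twists by $q^{i/2}\tau^m$. By Schur's lemma, the $\bA_k^{(z)}$ are distinct elements of the basis of $K$.

First take $X$ ordinary. Distinct monomials then give distinct twists, by Lemma~\ref{L:ord}. Comparing coefficients shows that $f_k$ has the stated form. For an arbitrary $X$, the same comparison now gives the composition factors. The last assertion follows from (W3).
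\end{proof}

\paragraph{\textbf{6.2.}} \textit{Proof of Theorem~\ref{T:main} i).} Expand $\one_\x$ in the basis $\mathbf{B}$ and apply $\Phi$. By Theorem~\ref{T:comp} and Lemma~\ref{L:read}, every simple summand of $\bE_\x$ is a shift of some $\IC_\q$. By Lemma~\ref{L:tri}, the coefficient of $\bb_\p$ in $\one_\p$ is $1$. So $\IC_\p$ occurs in $\bE_\p$.

It remains to pass to entries of rank at most one. Induction is associative, so it is enough to show that the constant sheaf on $\QQ^{(r,d)}$ belongs to $\mathcal{P}$ for $r\geq1$ (compare \cite[Section 5]{S3}). Choose an integer $m<d/r-1$. A semistable bundle of class $(r,d)$ is generated by a line bundle $\cL$ of degree $m$, so it contains $\cL^{\oplus r}$. It therefore has a flag of type $\y=((0,d-rm),(1,m),\ldots,(1,m))$. Thus $p_2:\Fl_\y\to\QQ^{(r,d)}$ is dominant, and over a dense open substack $R^0p_{2*}\qlb$ is a local system containing $\qlb$. As $\QQ^{(r,d)}$ is smooth, (W3) shows that a shift of $\qlb$ is a summand of $\bE_\y$.\qed

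\vspace{.1in}

\paragraph{\textbf{6.3.}} \textit{Proof of iv) and of the first half of iii).} Write $\bb_\p=\sum_\q f_{\p\q}\beta_\q$. Restricting the identity $[\IC_\p]=\sum_\q f_{\p\q}[\bM_\q]$ to a stratum $Y_{\ua}$ gives
$$[j^*\IC_\p]=\sum_{HN(\q)=\ua}f_{\p\q}[\bS_\q].$$
By Proposition~\ref{P:pure}, Lemma~\ref{L:read} applies. Hence, for $\q\neq\p$,
$$f_{\p\q}\in\N[\nu^{\pm1},t^{\pm1}]\cap\Rb^>=\nu\N[\nu,t^{\pm1}].$$
Moreover, $j^*\IC_\p$ is an iterated extension of complexes $\bS_\q^{(\tau^m)}\{n\}$ with $m,n\in\Z$.

Let $\F$ be a split sheaf on $X_e$. Its HN factors correspond to torsion sheaves supported at rational points. By \S3.3, every Frobenius eigenvalue on $H^i(\bS_\q\{n\})_\F$ is $q^{ei/2}$. So the eigenvalues on $H^i(\IC_\p)_\F$ lie in $q^{ei/2}\tau^{e\Z}$. Any sheaf becomes split over a finite extension, and $|\tau|=1$, so $\IC_\p$ is pointwise pure.\qed

\vspace{.1in}

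\noindent
\textbf{Remark.} Let $\p=((0,1),(0,1))$, so that $\IC_\p$ extends the sign local system. Let $x$ be a closed point of degree two. Frobenius acts on the stalk at $\mathcal{O}_x$ by $-1$, which is not in $\tau^\Z$ when $X$ is ordinary. So at a nonsplit sheaf, the eigenvalues are as in iv) only up to roots of unity.

\vspace{.1in}

\paragraph{\textbf{6.4.}} \textit{Proof of v) and of the second half of iii).} The complex $\Ind(\IC_\p\boxtimes\IC_{\p'})$ is pure of weight zero. Its traces are the functions $\spe(\bb_\p\bb_{\p'})$, so its class is $\Phi(\bb_\p\bb_{\p'})$. Expanding $\bb_\p\bb_{\p'}$ in the basis $\mathbf{B}$ and applying Lemma~\ref{L:read} gives both claims about the product.

We turn to $\Res=\Res^{(\gamma,\gamma')}$. From \S1.2 we have $\Delta(\one_x)=\sum_{y+z=x}v^{\langle y,z\rangle}\one_y\otimes\one_z$, where $\one_0=1$. Green's theorem, applied to all the curves $X_e$, then gives
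$$[\Res(\bE_\x)]=\sum_{\y+\z=\x}\nu^{\sum_i\langle y_i,z_i\rangle}[\bE_\y\boxtimes\bE_\z].$$
Here $\y,\z$ are sequences in $\ZZ^+\cup\{0\}$ with sums $\gamma,\gamma'$. Restrict to $\QQ^\gamma_n\times\QQ^{\gamma'}_n$. For a nonzero term, (\ref{E:bound}) bounds from above the degrees of all the sums $y_i+\cdots+y_r$ and $z_i+\cdots+z_r$. As $\y+\z=\x$, this leaves a finite set of pairs $(\y,\z)$, independent of $X$.

On this open substack, $\Res(\PP)$ only depends on the restriction of $\PP$ to $\QQ^{\gamma+\gamma'}_n$. Expand $\bb_\p$ in the basis $\{\one_\q\}$, and then $\one_\y$ and $\one_\z$ in the basis $\mathbf{B}$. By Theorem~\ref{T:comp}, this expresses $[\Res(\IC_\p)]$ as a finite combination of the classes $[\IC_\q\boxtimes\IC_{\q'}]$, with coefficients in $\Rb$ independent of $X$. Proposition~\ref{P:pure} and Lemma~\ref{L:read} complete the proof.\qed

\vspace{.1in}

\paragraph{\textbf{6.5.}} \textit{Proof of vi).} By definition, $\widehat{\mathfrak{U}}^+_{X,e}$ has a topological basis indexed by $\mathcal{P}$, the topology being given by restriction to the $\QQ^\a_n$. The structure constants of its product and coproduct are the alternating traces of the $e$-th power of Frobenius on the multiplicity spaces in v). By \S3.2, $Tr_e$ respects both operations. By i) and ii), it sends this basis to $\{\spe(\bb_\p)\}$, which is unitriangular with respect to the topological basis $\{\spe(\beta_\p)\}$ of $\widehat{\U}^+_{X_e}$. So $Tr_e$ is an isomorphism. It sends the constant sheaves to the functions $\one_\a$, whose products span a dense subspace by Lemma~\ref{L:tri}. This finishes the proof of Theorem~\ref{T:main}.\qed

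\begin{thebibliography}{XXZ}
\small

\bibitem[A]{A} M. Atiyah, \textit{Vector bundles over an elliptic curve}, Proc. London Math. Soc. \textbf{7} (1957).

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \textit{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BM]{BM} W. Borho, R. MacPherson, \textit{Partial resolutions of nilpotent varieties}, Ast\'erisque \textbf{101--102} (1983).

\bibitem[Br]{Br} T. Braden, \textit{Hyperbolic localization of intersection cohomology}, Transform. Groups \textbf{8} (2003).

\bibitem[BS]{BS} I. Burban, O. Schiffmann, \textit{On the Hall algebra of an elliptic curve, I}, Duke Math. J. \textbf{161} (2012), 1171--1231.

\bibitem[DG]{DG} V. Drinfeld, D. Gaitsgory, \textit{Geometric constant term functor(s)}, Selecta Math. \textbf{22} (2016).

\bibitem[Gr]{Gr} J. A. Green, \textit{Hall algebras, hereditary algebras and quantum groups}, Invent. Math. \textbf{120} (1995).

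\bibitem[H]{H} L. Hennecart, \textit{Perverse sheaves with nilpotent singular support on the stack of coherent sheaves on an elliptic curve}, arXiv:2101.03813.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \textit{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press (2010).

\bibitem[KL1]{KL1} D. Kazhdan, G. Lusztig, \textit{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979).

\bibitem[KL2]{KL2} D. Kazhdan, G. Lusztig, \textit{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. \textbf{36} (1980).

\bibitem[La1]{La1} G. Laumon, \textit{Correspondance de Langlands g\'eom\'etrique pour les corps de fonctions}, Duke Math. J. \textbf{54} (1987).

\bibitem[La2]{La2} G. Laumon, \textit{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES \textbf{65} (1987).

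\bibitem[La3]{La3} G. Laumon, \textit{Faisceaux automorphes li\'es aux s\'eries d'Eisenstein}, in Automorphic forms, Shimura varieties, and $L$-functions, Vol. I, Academic Press (1990).

\bibitem[Lu]{Lu} G. Lusztig, \textit{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[LV]{LV} G. Lusztig, D. Vogan, \textit{Singularities of closures of $K$-orbits on flag manifolds}, Invent. Math. \textbf{71} (1983).

\bibitem[S1]{S1} O. Schiffmann, \textit{Canonical bases and moduli spaces of sheaves on curves}, Invent. Math. \textbf{165} (2006).

\bibitem[S2]{S2} O. Schiffmann, \textit{On the Hall algebra of an elliptic curve, II}, Duke Math. J. \textbf{161} (2012); arXiv:math/0508553.

\bibitem[S3]{S3} O. Schiffmann, \textit{Spherical Hall algebras of curves and Harder-Narasimhan stratas}, arXiv:1002.0987.

\bibitem[Sh]{Sh} S. Shatz, \textit{The decomposition and specialization of algebraic families of vector bundles}, Compositio Math. \textbf{35} (1977).

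\bibitem[Sp]{Sp} N. Spaltenstein, \textit{The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. \textbf{38} (1976).

\bibitem[Su]{Su} S. Sun, \textit{Decomposition theorem for perverse sheaves on Artin stacks over finite fields}, Duke Math. J. \textbf{161} (2012).

\bibitem[XXZ]{XXZ} J. Xiao, H. Xu, M. Zhao, \textit{Tame quivers and affine bases I: a Hall algebra approach to the canonical bases}, arXiv:2107.03095.

\bibitem[Y]{Y} J. Yuan, \textit{Eisenstein sheaves, Hall categories, and Canonical bases}, arXiv:2612.17021.

\end{thebibliography}

\end{document}
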